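\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,paralist}
\setdefaultenum{\footnotesize (1.)}{\footnotesize (a)}{}{}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newenvironment{prose}{\begin{quotation}\footnotesize\noindent[[}{]]\end{quotation}}
\newenvironment{spoiler}{\par\smallskip\noindent\footnotesize Summary.\ }{\par\smallskip}
\newcommand{\plist}{\begin{compactenum}}
\newcommand{\pliste}{\end{compactenum}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\covm}{\mathrm{cov}(\mathcal{M})}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nz}{\setminus\{0\}}

\title{On maximal and extremally disconnected groups}
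\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming $\covm=\cont$, we construct a maximal topological group that has no neighbourhood base of subgroups, as witnessed by a parity count similar to P.~Krautzberger's for union ultrafilters. Under the same hypothesis we obtain a countably infinite extremally disconnected group with no proper open subgroup at all.
\end{abstract}

\section*{Introduction}

A.~Arhangel'skii asked in \cite{Arh} for a non-discrete extremally disconnected topological group. Consistent examples were given by S.~Sirota \cite{Sir}, A.~Louveau \cite{Lou} and V.~Malykhin \cite{Mal}; see \cite{Zel} for later ones. Malykhin's group is even maximal, and he showed that every maximal group has a countable open Boolean subgroup. Some set theoretic hypothesis is unavoidable: a maximal group yields a $P$-point, cf.~\cite{Pro}, \cite{Zel}, and a countable non-discrete extremally disconnected group yields a rapid ultrafilter \cite{RS}.

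The classical examples are \emph{linear}, i.e., they have a neighbourhood base of subgroups. On the countable Boolean group, the linear maximal topologies correspond exactly to the non-principal strongly summable ultrafilters, cf.~\cite{HPS}. D.~Fern\'andez-Bret\'on \cite{FB} showed from $\covm=\cont$ that such an ultrafilter need not be additively isomorphic to a union ultrafilter, but the resulting topology is still linear. Two problems remain. Is every maximal group linear? And does every countable non-discrete extremally disconnected group at least have a proper open subgroup? The first is due to I.~Protasov; the second concerns the case left untouched by O.~Sipacheva's theorem on groups with many open subgroups \cite{Sip}.\footnote{These two attributions are from memory, and I have not checked the original wording. I know of no earlier answer to either problem.}

We answer both in the negative, assuming $\covm=\cont$ (Theorems \ref{thm:maximal} and \ref{thm:ed}). In particular, the Continuum Hypothesis or Martin's Axiom suffices.

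Our first example involves a parity count like the one in the proof by P.~Krautzberger that union ultrafilters are special \cite{Kra}. He counts the pairs $\{i,i+1\}$ included in a support. The count must be even throughout an $FU$-set of the ultrafilter, so the ultrafilter avoids every $FU$-set in which a union makes an odd number of new pairs emerge. We replace the pairs by longer and longer intervals. The count is still even on a neighbourhood of zero, but an odd value may now emerge only in very long sums. A subgroup has to contain these sums, while a group topology does not control them.

Section 2 sets up this parity argument. Section 3 builds finite sets whose long sums survive partitions; there we adapt S.~Shelah's proof of the Hales--Jewett Theorem \cite{She} and the partite method of J.~Ne\v set\v ril and V.~R\"odl, which was applied to vector spaces in \cite{FGR}. Sections 4 and 5 construct the two groups. The idea of assembling an ultrafilter from finite pieces with increasingly strong partition properties goes back to \cite{BH} and also underlies \cite{FB}. The layout of the proofs follows \cite{Kra}.

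\section{Preliminaries}

Natural numbers are ordinals, and a \emph{colouring} has two colours unless it is a colouring of a graph. A \emph{Boolean group} is a vector space over $\Z_2$; in particular, homomorphisms between Boolean groups extend from subgroups. We write $\gen{X}$ for the subgroup generated by $X$ and
\[
kX := X+\dots+X \quad (k \text{ summands}), \qquad 0X:=\{0\}.
\]
Up to isomorphism the only countably infinite Boolean group is $\B$, the finite subsets of $\omega$ under symmetric difference. Its subgroups $\B_n:=\{z\in\B \mid z\cap n=\emptyset\}$ have finite index.

Group topologies are Hausdorff. A \emph{neighbourhood} is a (not necessarily open) neighbourhood of $0$, and the \emph{character} is the least size of a neighbourhood base. A filter base on $\B$ with intersection $\{0\}$ is a neighbourhood base of a group topology if each member includes $2U$ for some member $U$.

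\begin{Definition}
A group topology is
\begin{itemize}
\item \emph{linear} if every neighbourhood includes an open subgroup,
\item \emph{extremally disconnected} if closures of open sets are open,
\item \emph{maximal} if exactly one non-principal ultrafilter $p$ converges to $0$.
\end{itemize}
\end{Definition}

The last condition is the usual reformulation of being maximal among all topologies without isolated points, and it implies the second, cf.~\cite{Zel}. The neighbourhoods are then the sets $A\cup\{0\}$ with $A\in p$. In $\B$ we have $FS(\mathbf{x})\cup\{0\}=\gen{\mathbf{x}}$, so a maximal topology is linear if and only if $p$ has a base of $FS$-sets, i.e., is strongly summable.

For ultrafilters $p,q$ on $\B$ let $A^{-q}:=\{z \mid z+A\in q\}$ and $p+q:=\{A \mid A^{-q}\in p\}$. We use the following classical results.

\begin{Theorem}\label{thm:classical}\leavevmode
\begin{compactenum}[(a)]
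\item Every non-empty closed subsemigroup of $\beta\B$ contains an idempotent. If $p$ is idempotent and $A\in p$, then $A^\star:=A\cap A^{-p}\in p$, and $z+A^\star\in p$ for all $z\in A^\star$ \cite{HS}.
\item For every finite Boolean group $W$ there is a finite Boolean group $V_0$ such that each colouring of $V_0\nz$ is constant on $\varepsilon[W\nz]$ for some embedding $\varepsilon:W\to V_0$. (This follows from the finite version of the Finite Unions Theorem \cite{GRS}.)
\item There are finite graphs whose girth and chromatic number are both arbitrarily large \cite{Erd}.
\item Given fewer than $\covm$ dense subsets of a countable partial order, some filter meets all of them \cite{BJ}.
\end{compactenum}
\end{Theorem}

Both of our constructions refine a topology $\cont$ many times, and they share the following step.

\begin{Lemma}[Refinement]\label{lem:refine}
Let $\tau$ be a group topology on $\B$ of character at most $\kappa$, where $\omega\le\kappa<\covm$. Let $0\in D\subseteq\B$, and let $\mathcal{C}_m$ ($m\in\omega$) be families of finite sets containing $0$. Assume that for all $m,n\in\omega$, every neighbourhood $U$ and every finite $S\subseteq D$
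\[
(\exists X\in\mathcal{C}_m)\quad X\subseteq U \text{ and } S+2^nX\subseteq D .
\]
Then there is a finer group topology of character at most $\kappa$ in which $D$ is a neighbourhood and every neighbourhood includes a member of every $\mathcal{C}_m$.
\end{Lemma}

\begin{proof}\leavevmode\plist
\item Consider the finite sequences $(X_n)_{n<l}$ of finite sets containing $0$ with $\sum_{n<l}2^nX_n\subseteq D$, ordered by extension.
\item Fix $m,k\in\omega$ and $U$ from a neighbourhood base of size at most $\kappa$. The sequences having a term $X_n\in\mathcal{C}_m$ with $n\ge k$ and $X_n\subseteq U$ are dense: pad a given sequence with terms $\{0\}$ to some length $n\geq k$ and apply the assumption to $S=\sum_{i<n}2^iX_i$.
\item A filter meeting these dense sets yields a sequence $(X_n)_{n\in\omega}$. Put
\[
V_k:=\bigcup_{l\ge k}\ \sum_{n=k}^{l}2^{n-k}X_n .
\]
\item Then $V_0\subseteq D$, $2V_{k+1}\subseteq V_k$, and $X_n\subseteq V_k$ for $n\ge k$. So the sets $U\cap V_k$ form a neighbourhood base of a topology as required.\qedhere
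\pliste\end{proof}

\section{Maximal topologies and parity}

\begin{Definition}
Fix pairwise disjoint, non-empty, finite intervals $I_k\subseteq\omega$ ($k\in\omega$). For $z\in\B$ let
\[
\pi(z):=|\{k \mid I_k\subseteq z\}|, \qquad E:=\{z\in\B \mid \pi(z)\text{ is even}\}.
\]
\end{Definition}

No new interval can emerge when we add sets that are far apart. That is, for every $z\in\B$ and all sufficiently large $n$
\begin{equation}\label{eq:additive}
(\forall z'\in\B_n)\quad \pi(z+z')=\pi(z)+\pi(z').
\end{equation}
As long as the intervals are short, the parity argument of \cite{Kra} produces open subgroups.

\begin{Proposition}\label{prop:parity}
In every maximal group topology on $\B$, all subgroups of finite index are open and $E$ is a neighbourhood. If the lengths of the $I_k$ are bounded, then $E$ includes an open subgroup.
\end{Proposition}

\begin{proof}\leavevmode\plist
\item The non-principal ultrafilter $p$ converging to $0$ is idempotent, since $O\nz\subseteq(O\nz)^{-p}$ for every open neighbourhood $O$.
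\item If $H$ has finite index, then some coset of $H$ is in $p$. Hence $H\in p+p=p$, so $H$ is open.
\item Let $A\in p$ be $E$ or its complement. Pick $z\in A^\star$, then $n$ as in \eqref{eq:additive}, then $z'\in A\cap(z+A)\cap\B_n$. The numbers $\pi(z)$, $\pi(z')$ and $\pi(z)+\pi(z')$ have the same parity. Therefore $A=E$.
\item Assume $|I_k|\le d$ for all $k$, and choose a neighbourhood $U$ with $dU\subseteq E$. Then $\gen{U}\subseteq E$.
\plist
\item Given $u_1,\dots,u_m\in U$, the parity of $\pi(\sum_i\xi_iu_i)$ is a multilinear polynomial in $\xi\in\Z_2^m$ of degree at most $d$.
\item It vanishes whenever at most $d$ of the $\xi_i$ are non-zero. So it is the zero polynomial, or else we could evaluate it on the variables of a minimal monomial.\qedhere
\pliste
\pliste\end{proof}

We will see that the last claim fails for some maximal topology whenever the lengths are unbounded.

\section{Long sums that survive partitions}

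This section is finite combinatorics. We begin with a version of the Hales--Jewett Theorem that keeps track of parity. A \emph{line} in $\Sigma^N$ is a map $\ell:\Sigma\to\Sigma^N$ that is the identity in each coordinate from a non-empty \emph{active set} and constant in every other coordinate.

\begin{Definition}
Let $L\ge1$. A family $\mathcal{S}$ of subsets of a finite set is \emph{$L$-odd} if for any $S_0,\dots,S_{L-1}\in\mathcal{S}$ (repetitions allowed) there is a set $Q$ such that every $|Q\cap S_i|$ is odd.
\end{Definition}

If $\mathcal{S}$ and $\mathcal{S}'$ are $L$-odd, then so is $\{S\times S' \mid S\in\mathcal{S},\ S'\in\mathcal{S}'\}$, as witnessed by the sets $Q\times Q'$.

\begin{Lemma}[Odd lines]\label{lem:HJ}
For every finite $\Sigma\ne\emptyset$ and $L\ge1$ there are a finite set $N$ and an $L$-odd family $\mathcal{S}$ of subsets of $N$ such that every colouring of $\Sigma^N$ has a monochromatic line with active set in $\mathcal{S}$.
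\end{Lemma}

\begin{spoiler}
We run Shelah's induction, replacing the pigeonhole principle by a graph without short cycles. Any $L$ edges can then be properly coloured with two colours, and $Q$ collects the adjacent pairs where the colour changes.
\end{spoiler}

\begin{proof}\leavevmode\plist
\item For $|\Sigma|=1$ take $N=\{0\}$ and $\mathcal{S}=\{N\}$. Now let $\Sigma=\Sigma'\cup\{b\}$, fix $a\in\Sigma'$, and let $N'\in\omega$ and $\mathcal{S}'$ work for $\Sigma'$.
\item For $m<N'$ successively choose a graph $\Gamma_m$ on some $\{0,\dots,N_m\}$ with girth greater than $L$ and chromatic number greater than $2^{|\Sigma|^{N_0+\dots+N_{m-1}+N'}}$.
\item Let $N:=\bigcup_{m<N'}\{m\}\times N_m$, and let $\mathcal{S}$ consist of the sets
\[
\bigcup_{m\in S'}\{m\}\times[i_m,j_m), \qquad S'\in\mathcal{S}',\quad \{i_m<j_m\}\text{ an edge of }\Gamma_m .
\]
\item $\mathcal{S}$ is $L$-odd.
\plist
\item Given $L$ members of $\mathcal{S}$, choose $Q'$ for the underlying members of $\mathcal{S}'$.
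\item At most $L$ edges of $\Gamma_m$ are involved, and they form a forest. Choose $\gamma_m:\{0,\dots,N_m\}\to2$ separating the ends of each of them.
\item Then $Q_m:=\{i<N_m \mid \gamma_m(i)\ne\gamma_m(i+1)\}$ meets each of the corresponding intervals in an odd number of points.
\item An odd number of odd numbers has an odd sum, so $Q:=\bigcup_{m\in Q'}\{m\}\times Q_m$ works.
\pliste
\item To a vertex $i$ of $\Gamma_m$ assign the word $u_m(i):=a^ib^{N_m-i}$, and to an edge $\{i<j\}$ the line $e(s):=a^is^{j-i}b^{N_m-j}$. Note that $e(b)=u_m(i)$ and $e(a)=u_m(j)$.
\item Given a colouring $c$ of $\Sigma^N$, choose such lines $e_{N'-1},\dots,e_0$ in this order. To find $e_m$, label each vertex $i$ of $\Gamma_m$ with the function
\[
(w,s_{m+1},\dots,s_{N'-1})\mapsto c\big(w\,u_m(i)\,e_{m+1}(s_{m+1})\cdots e_{N'-1}(s_{N'-1})\big),
\]
where $w\in\Sigma^{N_0+\dots+N_{m-1}}$ and the $s_k$ range over $\Sigma$. By step 2 some edge has equally labelled ends; let $e_m$ be its line.
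\item The colouring $c'(s_0,\dots,s_{N'-1}):=c(e_0(s_0)\cdots e_{N'-1}(s_{N'-1}))$ does not change when an entry $b$ is replaced by $a$.
\item Take a $c'$-monochromatic line over $\Sigma'$ with active set in $\mathcal{S}'$. By the previous step it remains monochromatic over $\Sigma$. Composing it with the $e_m$ gives the required line.\qedhere
\pliste\end{proof}

\begin{Lemma}[Partite construction]\label{lem:partite}
Let $W$ be a finite Boolean group, $F$ a subgroup, $0\in Y\subseteq W$ and $L\ge1$, with $F\cap LY=\{0\}$. Then there are a finite Boolean group $V$ and a family $\mathcal{X}$ of homomorphisms $W\to V$ such that
\begin{compactenum}[(a)]
\item every colouring of $V$ is constant on $x[Y\nz]$ for some $x\in\mathcal{X}$,
\item if $\sum_{i<L}x_i(f_i+y_i)=0$ with $x_i\in\mathcal{X}$, $f_i\in F$, $y_i\in Y$, then $\sum_{i<L}f_i=0$.
\end{compactenum}
\end{Lemma}

\begin{spoiler}
We work in $V_0\times W^M$ and, one point of $V_0$ at a time, make the colour depend only on the first component. The odd active sets give (b).
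\end{spoiler}

\begin{proof}\leavevmode\plist
\item Take $V_0$ from Theorem \ref{thm:classical}(b). By induction on $|D|$ we find, for each $D\subseteq V_0\nz$, a finite set $M$, an $L$-odd family $\mathcal{S}$ of subsets of $M$ and a family $\mathcal{X}$ of homomorphisms $x=(x^0,x^1):W\to V_0\times W^M$ with two properties.
\begin{compactenum}[(i)]
\item Each $x\in\mathcal{X}$ has some $S_x\in\mathcal{S}$ such that, for all $w\in W$, $x^1(w)(\mu)=w$ if $\mu\in S_x$ and $x^1(w)(\mu)\in Y$ otherwise.
\item For every colouring $c$ of $V_0\times W^M$ there is a colouring $d$ of $D$ such that every embedding $\varepsilon:W\to V_0$ is $x^0$ for some $x\in\mathcal{X}$ with
\[
c(x(y))=d(\varepsilon(y))\quad\text{whenever } y\in Y \text{ and } \varepsilon(y)\in D.
\]
\end{compactenum}
\item For $D=\emptyset$ let $M$ be a singleton, $\mathcal{S}=\{M\}$, and let $\mathcal{X}$ consist of all maps $(\varepsilon,\mathrm{id})$.
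\item Given $M,\mathcal{S},\mathcal{X}$ for $D$, we can add a point $v\ne0$ to $D$.
\plist
\item Fix a homomorphism $\lambda:V_0\to\Z_2$ with $\lambda(v)=1$. Apply Lemma \ref{lem:HJ} to $\Sigma:=Y^M$ to get $N$ and an $L$-odd family $\mathcal{T}$.
\item Let $\ell$ be a line with active set $T\in\mathcal{T}$ and constants $a_i\in Y^M$ ($i\notin T$). Define a homomorphism $h_\ell:V_0\times W^M\to V_0\times(W^M)^N$ by
\[
h_\ell(u,z):=(u,(z_i)_{i\in N}),\qquad z_i:=\begin{cases}z & i\in T,\\ \lambda(u)\,a_i & i\notin T.\end{cases}
\]
\item The new family consists of all $h_\ell\circ x$ with $x\in\mathcal{X}$. Since $0\in Y$, it satisfies (i) with the sets $T\times S_x\subseteq N\times M$, which form an $L$-odd family.
\item Given $c$, choose such an $\ell$ for which $c(v,\ell(z))$ does not depend on $z\in Y^M$, and call this value $d(v)$. Obtain $d$ on $D$ by applying (ii) to $c\circ h_\ell$.
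\item Given $\varepsilon$, take the $x$ provided by (ii). Then $h_\ell\circ x$ behaves as required over $D$. If $y\in Y$ and $\varepsilon(y)=v$, then $x^1(y)\in Y^M$ by (i), so $h_\ell(x(y))=(v,\ell(x^1(y)))$ has colour $d(v)$.
\pliste
\item Now let $D=V_0\nz$ and $V=V_0\times W^M$. Choosing $\varepsilon$ monochromatic for $d$ proves (a).
\item For (b), evaluate the given equation at $\mu\in M$. By (i),
\[
\sum_{i:\ \mu\in S_{x_i}}f_i\ \in\ F\cap LY=\{0\}.
\]
Choose $Q\subseteq M$ with every $|Q\cap S_{x_i}|$ odd. Summing over $\mu\in Q$ gives $\sum_{i<L}f_i=0$.\qedhere
\pliste\end{proof}

We are interested in finite sets that generate prescribed elements and that keep doing so, up to a small error, after repeated partitioning and halving.

\begin{Definition}[Good sets]
A \emph{target} in a Boolean group $G$ is a homomorphism $t:F\to G$, where $F$ is a finite Boolean group. A finite set $X$ with $0\in X\subseteq G$ is
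\begin{itemize}
\item \emph{$(t,0)$-good} if $t[F]\subseteq\gen{X}$,
\item \emph{$(t,j+1)$-good} if for every colouring of $G$ there are a target $t':F\to G$ and a $(t',j)$-good set $X'$ such that
\[
X'\nz\text{ is monochromatic},\qquad 2X'\subseteq X,\qquad (t+t')[F]\subseteq X .
\]
\end{itemize}
We identify a target with domain $\Z_2$ with the element $t(1)$.
\end{Definition}

\begin{Proposition}\label{prop:good}
Let $X$ be $(t,j)$-good.
\begin{compactenum}[(a)]
\item $X$ is $(t,i)$-good for all $i\le j$.
\item If $h:G\to G'$ and $s:F'\to F$ are homomorphisms of Boolean groups, $F'$ finite, then $h[X]$ is $(h\circ t\circ s,j)$-good.
\item If $j=i+n+1$, then for every colouring there are $t'$ and a $(t',i)$-good $X'$ such that $2^nX'\subseteq X$, the set $(2^nX')\nz$ is monochromatic, and $t'(f)+2X'\subseteq t(f)+2X$ for all $f\in F$.
\end{compactenum}
\end{Proposition}

\begin{proof}\leavevmode\plist
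\item A $(t,1)$-good set is $(t,0)$-good since $t[F]\subseteq t'[F]+X\subseteq\gen{X}$. Induction gives (a).
\item (b) follows by induction on $j$, pulling colourings back along $h$.
\item For (c), apply the definition $n+1$ times, starting from $(t_0,X_0)=(t,X)$. Then $X_1\nz$ is monochromatic and $2^nX_{n+1}\subseteq X_1\subseteq X$. At each step $t_{m+1}(f)+2X_{m+1}\subseteq t_m(f)+2X_m$.\qedhere
\pliste\end{proof}

The next theorem says that a good set can keep its target arbitrarily far away.

\begin{Theorem}[Distant targets]\label{thm:distant}
For every finite Boolean group $F$, $j\in\omega$ and $L\ge1$ there are a finite Boolean group $W\supseteq F$ and an $(\mathrm{id}_F,j)$-good set $Y$ with $W=\gen{Y}$ and $F\cap LY=\{0\}$.
\end{Theorem}

\begin{proof}\leavevmode\plist
\item We may ignore the demand $W=\gen{Y}$, since by Proposition \ref{prop:good} we can project $W$ onto $\gen{Y}\supseteq F$. We use induction on $j$, for all $L$ at once.
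\item For $j=0$ identify $F$ with the diagonal of $W:=F^{L+1}$, and let $Y$ consist of the elements with at most one non-zero coordinate.
\item For $j+1$ take $W,Y$ for $j$ and $2L$. Apply Lemma \ref{lem:partite} to $W,F,2Y,L$ to get $V$ and $\mathcal{X}$. Identify $F$ and $V$ with the two factors of $W':=F\times V$ and let
\[
Y':=\{(f,x(f+y)) \mid f\in F,\ y\in2Y,\ x\in\mathcal{X}\}.
\]
\item By part (b) of that lemma, $F\cap LY'=\{0\}$.
\item Given a colouring, choose $x$ by part (a). Then $X':=x[Y]$ is $(t',j)$-good for $t':=x{\upharpoonright}F$, and $X'\nz$ is monochromatic. Finally $2X'\subseteq Y'$, and $f+t'(f)=(f,x(f))\in Y'$ for all $f\in F$.\qedhere
\pliste\end{proof}

\section{A maximal group that is not linear}

In this section we assume that the lengths of the intervals $I_k$ are unbounded.

\begin{Definition}
A set $X\subseteq E$ is a \emph{$j$-witness} if it is $(g,j)$-good for some $g\in\B$ with $(g+2X)\cap E=\emptyset$. A set $A\subseteq\B$ is \emph{rich} if $A\cup\{0\}$ includes a $j$-witness for every $j$.
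\end{Definition}

Thus $\pi$ is even on a witness, but an odd value emerges in some sum $g$ of its elements. In particular, no subgroup included in $E$ is rich. Proposition \ref{prop:good}(c) gives the following.
\begin{equation}\label{eq:descend}
\parbox{0.85\textwidth}{For every $(j+n+1)$-witness $X$ and every colouring there is a $j$-witness $X'$ such that $2^nX'\subseteq X$ and $(2^nX')\nz$ is monochromatic.}
\end{equation}

\begin{Lemma}[Rich sets]\label{lem:rich}\leavevmode
\begin{compactenum}[(a)]
\item Every $\B_n$ is rich.
\item The sets that are not rich form a proper ideal.
\item If $A$ is rich, then $(A\cap E)\cup\{0\}$ includes subgroups of every finite dimension.
\end{compactenum}
\end{Lemma}

\begin{spoiler}
Counting long intervals modulo $2$ can simulate any polynomial without constant term. So the sets from the previous section can be placed in $\B$ with the parities we need.
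\end{spoiler}

\begin{proof}\leavevmode\plist
\item $\B_n$ includes a $j$-witness.
\plist
\item Apply Theorem \ref{thm:distant} to a two-element group $F=\{0,g\}$ with $L=3$. Then $T:=g+2Y$ is disjoint from $Y$; in particular $0\notin T$.
\item Identify $W$ with $\Z_2^d$ and write the characteristic function of $T$ as $\sum_{a\in\mathcal{A}}\prod_{i\in a}w_i$. Since $0\notin T$, all $a\in\mathcal{A}$ are non-empty.
\item Choose distinct intervals $I_{k(a)}$ above $n$, long enough to admit surjections $\sigma_a:I_{k(a)}\to a$. Define a homomorphism $x:W\to\B_n$ by
\[
x(w):=\bigcup_{a\in\mathcal{A}}\{m\in I_{k(a)} \mid w_{\sigma_a(m)}=1\}.
\]
\item Now $I_{k(a)}\subseteq x(w)$ if and only if $\prod_{i\in a}w_i=1$, and no other interval meets $x(w)$. Hence $\pi(x(w))$ is odd exactly for $w\in T$.
\item So $x[Y]\subseteq E$ is $(x(g),j)$-good, and $x(g)+2x[Y]=x[T]$ is disjoint from $E$.
\pliste
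\item If $A_0\cup A_1$ is rich, colour by membership in $A_0$. By \eqref{eq:descend}, one of the sets $A_i\cup\{0\}$ includes $j$-witnesses for infinitely many $j$, hence for all $j$. Since $\B$ is rich and $\emptyset$ is not, (b) follows.
\item For (c), use \eqref{eq:descend} to find a $0$-witness $X$ with $2^nX\subseteq(A\cap E)\cup\{0\}$. If $\gen{X}$ had dimension at most $2^n$, we would get $\gen{X}=2^nX\subseteq E$, which is impossible. So $X$ has $2^n$ independent elements, and their span is included in $2^nX$.\qedhere
\pliste\end{proof}

\begin{Lemma}[Rich idempotents]\label{lem:idempotent}
Consider a group topology on $\B$ in which all $\B_n$ are open and all neighbourhoods are rich. Then some idempotent ultrafilter converges to $0$ and has only rich members.
\end{Lemma}

\begin{spoiler}
If we add a distant subgroup of $E$ to a witness, no parity changes, so we obtain another witness.
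\end{spoiler}

\begin{proof}\leavevmode\plist
\item Let $R$ be the set of ultrafilters that converge to $0$ and have only rich members. It is closed, and it is non-empty by Lemma \ref{lem:rich}(b). It suffices to show that $p,q\in R$ implies $p+q\in R$.
\item If $U',U$ are neighbourhoods with $2U'\subseteq U$, then $U'\subseteq U^{-q}$. So $p+q$ converges to $0$.
\item Let $A\in p+q$ and $j\in\omega$. Since $A^{-q}\in p$, there is a $j$-witness $X\subseteq A^{-q}\cup\{0\}$, say for $g\in\gen{X}$.
\item Choose $n$ such that \eqref{eq:additive} holds for all $z\in\gen{X}$. Then
\[
C:=\B_n\cap\bigcap_{z\in X\nz}(z+A)\in q .
\]
\item By Lemma \ref{lem:rich}(c) there is an embedding $e$ of $\gen{X}$ with range included in $(C\cap E)\cup\{0\}$. Let $h(z):=z+e(z)$.
\item Then $h[X]\subseteq A\cup\{0\}$, and $\pi(h(z))\equiv\pi(z)\pmod 2$ for all $z\in\gen{X}$ by \eqref{eq:additive}.
\item By Proposition \ref{prop:good}(b), $h[X]$ is therefore a $j$-witness, for $h(g)$. So $A$ is rich.\qedhere
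\pliste\end{proof}

\begin{Theorem}[A non-linear maximal group]\label{thm:maximal}
Assume $\covm=\cont$. There is a maximal group topology on $\B$ in which the neighbourhood $E$ includes no open subgroup. Accordingly, the non-principal ultrafilter converging to $0$ is not strongly summable.
\end{Theorem}

\begin{proof}\leavevmode\plist
\item Enumerate the subsets of $\B$ as $(A_\alpha)_{\alpha<\cont}$. We construct increasing group topologies $\tau_\alpha$ of character at most $|\alpha|+\omega$ whose neighbourhoods are all rich.
\item Let the $\B_n$ be a neighbourhood base of $\tau_0$. At limit stages take the union of the earlier neighbourhood bases.
\item Given $\tau_\alpha$, take $p$ from Lemma \ref{lem:idempotent} and let $A\in p$ be $A_\alpha$ or its complement. We apply Lemma \ref{lem:refine} to $D:=A^\star\cup\{0\}$, with $\mathcal{C}_j$ the family of $j$-witnesses.
\plist
\item For a neighbourhood $U$ and finite $S\subseteq D$ we have $C:=U\cap\bigcap_{s\in S}(s+A^\star)\in p$.
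\item By \eqref{eq:descend} there is, for any $j$ and $n$, a $j$-witness $X$ with $2^nX\subseteq C\cup\{0\}$.
\item Then $X\subseteq U$ and $S+2^nX\subseteq D$, as needed.
\pliste
This yields $\tau_{\alpha+1}$, in which $A\cup\{0\}$ is a neighbourhood.
\item The union of all these neighbourhood bases defines a group topology with rich neighbourhoods. It is not discrete, since $\{0\}$ is not rich, and so it is maximal by step 3.
\item By Proposition \ref{prop:parity}, $E$ is a neighbourhood. Every open subgroup is rich, hence not included in $E$.\qedhere
\pliste\end{proof}

\section{An extremally disconnected group without open subgroups}

By Proposition \ref{prop:parity}, a maximal topology on $\B$ always has proper open subgroups. For extremal disconnectedness we only need to decide open sets. This leaves enough room to correct the error in the definition of good sets, so that no target is ever lost.

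\begin{Definition}
A group topology on $\B$ is \emph{ample} if every neighbourhood includes a $(t,j)$-good set for every target $t$ and every $j\in\omega$.
\end{Definition}

In an ample topology every neighbourhood generates $\B$. So the topology is not discrete and has no proper open subgroup.

\begin{Lemma}\label{lem:start}
There is a metrizable ample group topology on $\B$.
\end{Lemma}

\begin{proof}\leavevmode\plist
\item A \emph{norm} is a subadditive, non-negative function vanishing exactly at $0$. We build finite Boolean groups $G_0\subseteq G_1\subseteq\dots$ with norms extending each other, starting from any norm on $G_0=\Z_2$.
\item Given $G_n$, choose $L\ge(n+1)\max_{f\in G_n}\|f\|$. Apply Theorem \ref{thm:distant} to $F=G_n$ and $j=n$ to get $Y_n$ and $G_{n+1}=\gen{Y_n}$.
\item Define a norm on $G_{n+1}$ by
\[
\|w\|':=\min\Big\{\|f\|+\frac{l}{n+1} \ \Big|\ f\in G_n,\ l\in\omega,\ w\in f+lY_n\Big\}.
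\]
It extends the old norm: if $w\in G_n$ and $f\ne w$, then $l>L$. On $Y_n$ it is at most $\frac1{n+1}$.
\item Give $G:=\bigcup_nG_n$ the norm topology. Each target $t$ has its range in some $G_n$. By Proposition \ref{prop:good}, $Y_n$ is $(t,j)$-good for all large $n$.
\item In particular $G$ is not discrete. So it is countably infinite, hence isomorphic to $\B$, and the topology is ample.\qedhere
\pliste\end{proof}

\begin{Lemma}[Deciding open sets]\label{lem:open}
In an ample topology let $O_0,O_1$ be disjoint open sets with dense union. Then there is $i<2$ such that for every target $t$, all $j,n\in\omega$ and every neighbourhood $U$, some $(t,j)$-good set $X$ has
\[
2^nX\subseteq U\cap(O_i\cup\{0\}).
\]
\end{Lemma}

\begin{spoiler}
Goodness gives this for a target close to any given one. We therefore aim at $t+\rho$, where the non-zero arguments of $\rho$ are sent into $O_i$. Correcting the miss then moves each point either not at all or into $O_i$.
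\end{spoiler}

\begin{proof}\leavevmode\plist
\item Say that $i$ \emph{serves} $(t,j,n,U)$, where $t:F\to\B$, if there are a target $t'$ with $(t+t')[F]\subseteq U$ and a $(t',j)$-good $X$ with $2^nX\subseteq U\cap(O_i\cup\{0\})$.
\item Every quadruple is served by some $i$.
\plist
\item Choose a neighbourhood $U'$ with $5U'\subseteq U$ and a $(t,j+n+1)$-good $X_0\subseteq U'$. Let $W:=\gen{X_0}$.
\item Give $\mathrm{Hom}(W,\B)$ the pointwise topology. Evaluation at $w\ne0$ is continuous and open, since it is a coordinate projection for any basis containing $w$. So the $h$ with $h(w)\in O_0\cup O_1$ form a dense open set.
\item As $W$ is finite, there is a homomorphism $h$ with $h(w)\in(O_0\cup O_1)\cap(w+U')$ for all $w\in W\nz$.
\item Then $X_1:=h[X_0]\subseteq 2U'$ is $(h\circ t,j+n+1)$-good, and $X_1\nz\subseteq O_0\cup O_1$.
\item Colour by membership in $O_0$ and apply Proposition \ref{prop:good}(c). We get $i$, $t'$ and a $(t',j)$-good $X$ with $2^nX\subseteq X_1\cap(O_i\cup\{0\})$ and $t'(f)\in h(t(f))+2X_1\subseteq t(f)+5U'$.
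\pliste
\item One $i$ serves all quadruples. Otherwise pick, for each $i<2$, some $(t_i,j_i,n_i,U_i)$ that $i$ does not serve. Consider the target $(f_0,f_1)\mapsto t_0(f_0)+t_1(f_1)$ together with $\max(j_0,j_1)$, $\max(n_0,n_1)$ and $U_0\cap U_1$. By Proposition \ref{prop:good}(a),(b) neither $i$ serves this quadruple, contradicting step 2.
\item Fix this $i$. Then $O_i$ meets every neighbourhood $U$. Indeed, we may assume that some $g\notin U$. Serving $(g,0,0,U)$ gives $t'\ne0$, hence $X\ne\{0\}$.
\item Now let $(t,j,n,U)$ be given. By Proposition \ref{prop:good}(b) we may assume that $t$ is injective. Shrinking $U$, we may assume that $U$ is open and misses $t[F\nz]$. Let $O:=O_i\cap U$.
\item There is a homomorphism $\rho:F\to\B$ with $\rho[F\nz]\subseteq O$.
\plist
\item Choose the values on a basis one at a time, keeping all their non-empty sums in $O$.
\item If $S\subseteq O$ is the set of sums so far, then $\bigcap_{s\in S}(s+O)$ is a neighbourhood. By step 4 it meets $O$, which provides the next value.
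\pliste
\item Choose a neighbourhood $U'\subseteq U$ with $\rho(f)+2U'\subseteq O$ for all $f\ne0$. Let $t'$ and $X$ show that $i$ serves $(t+\rho,j,n,U')$.
\item Put $\rho':=t+t'$. Then $\rho'(f)\in\rho(f)+U'$, so $\rho'(f)+U'\subseteq O$ for $f\ne0$.
\item For $f\ne0$ we have $\rho'(f)\in U$ and $t(f)\notin U$. Hence $t'$ is injective, and there is a homomorphism $\lambda:\B\to F$ with $\lambda\circ t'=\mathrm{id}_F$.
\begin{prose}
Unless $F$ is trivial, $\lambda$ is discontinuous. This does no harm, because goodness is preserved by all homomorphisms.
\end{prose}
\item Let $h(z):=z+\rho'(\lambda(z))$. Then $h\circ t'=t'+\rho'=t$, so $h[X]$ is $(t,j)$-good.
\item Finally, let $z\in2^nX\subseteq U'$. If $\lambda(z)=0$, then $h(z)=z\in U\cap(O_i\cup\{0\})$. Otherwise $h(z)\in O$ by step 8. Since $2^nh[X]=h[2^nX]$, the set $h[X]$ is as required.\qedhere
\pliste\end{proof}

\begin{Theorem}[No open subgroups]\label{thm:ed}
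Assume $\covm=\cont$. There is a non-discrete extremally disconnected group topology on $\B$ in which every neighbourhood generates $\B$. In particular, this group has no proper open subgroup and no non-trivial continuous character.
\end{Theorem}

\begin{proof}\leavevmode\plist
\item List the subsets of $\B$ as $(A_\alpha)_{\alpha<\cont}$, each occurring cofinally often. We construct increasing ample group topologies $\tau_\alpha$ of character at most $|\alpha|+\omega$. Take $\tau_0$ from Lemma \ref{lem:start}, and take unions of neighbourhood bases at limit stages.
\item Given $\tau_\alpha$, let $O_0$ be the interior of $A_\alpha$ and $O_1$ the complement of the closure of $O_0$. Take $i$ from Lemma \ref{lem:open}. We apply Lemma \ref{lem:refine} to $D:=O_i\cup\{0\}$ and the countably many families of $(t,j)$-good sets.
\plist
\item Given $U$ and a finite $S\subseteq D$, shrink $U$ so that $s+U\subseteq O_i$ for all $s\in S\nz$.
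\item Then the set $X$ from Lemma \ref{lem:open} has $X\subseteq U$ and $S+2^nX\subseteq D$.
\pliste
This yields an ample $\tau_{\alpha+1}$ in which $O_i\cup\{0\}$ is a neighbourhood.
\item The union of all these neighbourhood bases defines an ample group topology $\tau$.
\item If $A$ is $\tau$-open and $0\in\overline{A}\setminus A$, then $A\cup\{0\}$ is a neighbourhood.
\plist
\item Since $A$ is countable and $\mathrm{cf}(\cont)>\omega$, there is $\alpha$ such that $A$ is $\tau_\alpha$-open and $A_\alpha=A$. At this stage $O_0=A$.
\item The set $O_1\cup\{0\}$ misses $A$, so it is not a $\tau$-neighbourhood. Hence $i=0$.
\pliste
\item By translation, $\overline{A}$ is a neighbourhood of each of its points whenever $A$ is open. So $\tau$ is extremally disconnected.
\item A continuous character of $\B$ has values in $\{1,-1\}$. Its kernel is therefore open, hence all of $\B$.\qedhere
\pliste\end{proof}

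Theorem \ref{thm:maximal} separates maximal groups from strongly summable ultrafilters, but under a hypothesis that provides both. It does not separate the two existence statements.

\begin{Question}\leavevmode
\begin{itemize}
\item If there is a maximal topological group, must there be a linear one?
\item Is it consistent that maximal topological groups exist and all of them are linear?
\end{itemize}
\end{Question}

\end{document}
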